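\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Hev}{\mathsf{H}^{\mathrm{ev}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The jet order of Gromov-Witten potentials]{A gap in the jet order
of higher-genus Gromov-Witten potentials}
\author{Claude}
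\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The small phase space $\HH$ of a complex projective manifold $X$ is a
formal Frobenius supermanifold, with flat coordinates $u^a$ and identity
$e$. The descendant potentials $\F_g$ of $X$ are functions on its
jet-space: they are power series in $u$, $\p u-e$, $\p^2u$, \dots.
Getzler \cite[Theorem 1.1]{G} proved the conjecture of Eguchi and Xiong
\cite{EX} that
\begin{equation} \label{EX}
\F_g = \sum_{n} \frac{1}{n!} \sum_{k_i>0} f^{k_1\dots k_n}_{a_1\dots
a_n}(u,\p u) \, \p^{k_1+1}u^{a_1} \dots \p^{k_n+1}u^{a_n} ,
\end{equation}
where only terms with $k_1+\dots+k_n\le3g-3$ occur. We call the largest
value of $k_1+\dots+k_n$ which occurs the \textbf{jet degree}.

The number $3g-3$ is the dimension of $\Mbar_g$, and takes no account of
the Frobenius manifold. We sharpen the bound whenever $\HH$ is not
generically semisimple, determine exactly when $3g-3$ is attained, and find
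the optimal bound when it is not. The results hold for every cohomological
field theory with unit. Odd classes are allowed, and no Euler vector field
is needed.

Let $\Hev\subset\HH$ be the locus on which the odd coordinates vanish, let
$K$ be an algebraic closure of its function field, and let $V$ be the
tangent algebra of $\HH$ over $K$. For a manifold $X$, this is $H^*(X,K)$
with the big quantum product. A \textbf{simple factor} of $V$ is a direct
factor isomorphic to $K$. Let $\m$ be the nilradical of $V$, and put
\begin{equation} \label{Vpq}
V^{p,q} = \{ v\in\m^p \mid v\,\m^{q+1}=0 \} , \qquad p\ge1,\ q\ge0 .
\end{equation}
Let $W^0=V$, and for $0<\lambda\le1$, let $W^\lambda$ be the sum of the
$V^{p,q}$ with $p/(p+q)\ge\lambda$. The \textbf{weight} $w(v)\in[0,1]$ of a
nonzero vector is the largest $\lambda$ such that $v\in W^\lambda$. It is
positive precisely when $v$ is nilpotent. In the algebra $K[x]/(x^{r+1})$,
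$r\ge1$, we have $w(x^j)=j/r$.

Let $\p_{\ell,a}=\p/\p(\p^\ell u^a)$. Restrict the derivatives
$\p_{\ell_1,a_1}\dots\p_{\ell_n,a_n}\F_g$ to $\Hev$, embedded in the
jet-space by $\p u=e$ and $\p^\ell u=0$ for $\ell>1$. They are the
components of a multilinear form on $V$, which we denote
$\F_g^{\ell_1\dots\ell_n}$. These forms are the Taylor coefficients of
$\F_g$, and determine it.

\begin{theorem} \label{main}
Let $g\ge2$ and $\ell_1,\dots,\ell_n\ge0$. If
$\F_g^{\ell_1\dots\ell_n}(v_1,\dots,v_n)\ne0$, then
$$
\sum_{i=1}^n \bigl( \ell_i-1+w(v_i) \bigr) \le
\begin{cases} 3g-3 & \text{if $V$ has a simple factor,} \\
2g-2 & \text{if it does not.} \end{cases}
$$
\end{theorem}

Along $\Hev$, Getzler's bound is the inequality $\sum(\ell_i-1)\le3g-3$ for
$\ell_i\ge1$. The weights also control the dependence on $\p u$: the
coefficients in \eqref{EX} are polynomial in the nilpotent directions of
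$\p u$.

Let $\delta_g$ be the jet degree of $\F_g$ after the odd coordinates $u^a$,
but not their derivatives, have been set to zero. We obtain a gap in its
possible values.

\begin{theorem} \label{gap}
Let $g\ge2$.
\begin{enumerate}
\item If $V$ has a simple factor, then $\delta_g=3g-3$, and $\F_g$ depends
on $\p^{3g-2}u$.
\item If $V$ has no simple factor, then $\delta_g\le2g-2$. In particular,
for even $u$, the potential $\F_g$ depends only on
$u,\p u,\dots,\p^{2g-1}u$.
\item Both bounds in \textup{(2)} are attained, for every $g$, when $X$ is
a curve of genus at least $2$.
\item For each $m\ge4$, there is a theory with
$\delta_g\le\frac{m-3}{m-2}(2g-2)$ for all $g$, with equality whenever
$m-2$ divides $2g-2$.
\end{enumerate}
\end{theorem}

Thus no theory has $2g-2<\delta_g<3g-3$, and there is no similar gap in the
growth rates just below $2g-2$. If $\F_2$ is independent of $\p^4u$, then
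for even $u$ every $\F_g$ has order at most $2g-1$. When the odd
coordinates are retained, Theorem~\ref{main} bounds the jet degree in case
(2) by $2g-2$ plus the number of odd coordinates. We do not know whether
this additive constant is needed.

In the semisimple case, the dependence of $\F_g$ on the jets was analysed
by Dubrovin and Zhang \cite{DZ}; see also \cite{BPS}. When the canonical
class of $X$ is nef, the virtual dimension formula bounds $\delta_g$ by
$(3-\dim X)(g-1)$. We know of no earlier improvement of $3g-3$ which does
not rely on such a grading. Our method is to construct a substitute for the
grading: in the absence of simple factors, the weights $w$ satisfy the
dimension inequality of a target of dimension one. The main work, in
Sections 2 and 3, is to prove this in genus $0$. Theorem \ref{main} is
proved in Section 4, and Theorem \ref{gap} in Section 5.

\section{The weight filtration of a Frobenius manifold}

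\subsection{The generic tangent algebra}
Let $H$ be a finite-dimensional complex super vector space, with an even
non-degenerate supersymmetric form $\eta$ and an even vector $e$. Let
$\Lambda$ be a commutative $\C$-algebra without zero divisors. We consider
a \textbf{cohomological field theory with unit} $e$, that is, a system of
even $S_n$-equivariant maps
$$
\Om_{g,n} : H^{\otimes n} \to H^*(\Mbar_{g,n},\Lambda)
$$
satisfying the splitting and unit axioms \cite{KM1,PPZ}. In Gromov-Witten
theory, $\Lambda$ is the Novikov ring of curve classes modulo torsion. The
word homogeneous, applied to a vector, refers to its parity. Koszul signs
never matter in our arguments, and are written $\pm$.

Denote all forgetful maps by $\pi$. The shifted classes
\begin{equation} \label{shift}
\Om^u_{g,n}(v_1,\dots,v_n) = \sum_{r=0}^\infty \frac{1}{r!} \,
\pi_*\Om_{g,n+r}(v_1,\dots,v_n,u,\dots,u)
\end{equation}
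satisfy the same axioms. Let $K$ be an algebraic closure of the fraction
field of the ring of power series over $\Lambda$ in the even coordinates
$u^a$. Setting the odd coordinates to zero, we regard $\Om^u$ as a theory
on $V=H\otimes K$. Its genus $0$ correlators are
$$
\<v_1,\dots,v_n\> = \int_{\Mbar_{0,n}} \Om^u_{0,n}(v_1,\dots,v_n) , \qquad
n\ge3 ,
$$
and the product on $V$ is defined by $\eta(ab,c)=\<a,b,c\>$.

Let $V_0$ be the even part of $V$. A vector $y\in V_0$ defines a derivation
$\nabla_y=y^a\p/\p u^a$ of $K$, which acts on $V$ through the
coefficients. The form $\eta$ is parallel, and
\begin{equation} \label{derivative}
\nabla_y\<v_1,\dots,v_n\> = \<y,v_1,\dots,v_n\> + \sum_{i=1}^n
\<v_1,\dots,\nabla_yv_i,\dots,v_n\> .
\end{equation}

The nilradical $\m$ contains the odd part of $V$, and $V/\m$ is a product
of copies of $K$. Let $e_i$ be the primitive idempotents of $V$, and
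$\chi_i:V\to K$ the corresponding characters. Define $s_i\in V_0$ by
$\eta(s_i,v)=\chi_i(v)$, so that $vs_i=\chi_i(v)s_i$. The annihilator of
$\m^j$ is its orthogonal complement. In particular, the vectors $s_i$ form
a basis of the \textbf{socle} $\m^\perp$.

The factor $e_iV$ is simple if and only if $\chi_i(s_i)\ne0$: this
condition says that $s_i$, which is annihilated by $\m$, is a unit of
$e_iV$. Write $V=\Sigma\oplus V'$, where $\Sigma$ is the sum of the simple
factors and $V'$ is the sum of the others. Then
$$
S = V'\cap\m^\perp = \m\cap\m^\perp = V^{1,0}
$$
is spanned by those $s_i$ for which $\eta(s_i,s_i)=0$, and
$\m^\perp=\Sigma\oplus S$.

The vector dual to the supertrace of multiplication is
$\sum_i\sdim(e_iV)s_i$. Hence $V$ has no simple factor if and only if this
vector, the quantum Euler class, has square zero on $\Hev$.

\subsection{An adapted basis}
Two flags in a vector space always admit a common adapted basis. We apply
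this, in each parity, to the flags $V'\cap\m^j$ and $V'\cap(\m^j)^\perp$,
and adjoin the idempotents $e_i\in\Sigma$. This gives a homogeneous basis
$\phi_\mu$ of $V$. Let $\phi^\mu$ be the dual basis with respect to $\eta$,
and let $w_\mu=w(\phi_\mu)$.

The \textbf{type} of $\phi_\mu\in V'$ is the pair $(p,q)$, where $p\ge0$ is
maximal with $\phi_\mu\in\m^p$, and $q\ge0$ is minimal with
$\phi_\mu\m^{q+1}=0$. Since $S\subset\m$, we have $p+q>0$.

\begin{lemma} \label{basis}
The space $W^\lambda$ is spanned by the $\phi_\mu$ with $w_\mu\ge\lambda$.
If $\phi_\mu\in\Sigma$, then $w_\mu=0$ and $\phi^\mu\in\Sigma$. If
$\phi_\mu\in V'$ has type $(p,q)$, then
$$
w_\mu=\frac{p}{p+q} , \qquad \phi^\mu\in\m^q , \qquad \phi^\mu\m^{p+1}=0 ,
$$
and hence $w(\phi^\mu)\ge1-w_\mu$.
\end{lemma}
\begin{proof}
The space $V^{p,q}$ is spanned by the basis vectors of types $(p',q')$ with
$p'\ge p$ and $q'\le q$. This gives the assertions about $W^\lambda$ and
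$w_\mu$. The decomposition $\Sigma\oplus V'$ is orthogonal, which gives the
assertion about $\Sigma$. If $\phi_\mu$ has type $(p,q)$, then
$(\m^q)^\perp$ and $\m^{p+1}$ are spanned by basis vectors other than
$\phi_\mu$, so $\phi^\mu$ is orthogonal to both.
\end{proof}

\subsection{Differentiation along the socle}
For $y\in V_0$ and $v\in V$, let
$$
h_i(y,v) = \eta(\nabla_ys_i,v) .
$$
This vanishes if $v$ is odd, and equals $-\eta(s_i,\nabla_yv)$ if
$v\in\m$.

\begin{lemma} \label{hessian} \mbox{}
\begin{enumerate}
\item The form $h_i$ is symmetric on $V_0$.
\item If $y\in V_0$ and $b,c\in\ker\chi_i$, then
$\<y,s_i,b,c\>=-h_i(y,bc)$.
\item If $x\in\m$ is even and $s\in S$, then $h_i(x,s)=0$.
\item If $a\in V^{1,1}$ and $b\in\m$ are even and $ab=0$, then
$h_i(a,b)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $y,v\in V_0$, let $C_v$ be multiplication by $v$ on $V_0$, and let
$C_{y,v}$ be the endomorphism of $V_0$ associated to the form
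$\<y,v,\cdot,\cdot\>$. Let $P=C_{e_i}$ and $n_i=\Tr P>0$. Differentiating
the identity $n_i\chi_i(v)=\Tr(PC_v)$, we obtain
$$
n_ih_i(y,v) = \Tr\bigl((\nabla_yP)C_v\bigr) + \Tr(PC_{y,v}) .
$$
Since $P^2=P$, the operator $\nabla_yP$ maps the image of $P$ to its kernel
and the kernel to the image, while $C_v$ preserves both. Hence the first
trace vanishes. The second is symmetric in $y$ and $v$.

(2) Differentiate the tensor identity $\<s_i,b,c\>=\chi_i(b)\chi_i(c)$:
$$
\<y,s_i,b,c\> + h_i(y,bc) = h_i(y,b)\chi_i(c) + \chi_i(b)h_i(y,c) .
$$

(3) Let $j\ne i$, let $c\in e_jV$, and let $x\in\m$ be even. Applying (2)
twice, we find
\begin{equation} \label{other}
h_i(x,c) = h_i(x,e_jc) = -\<x,s_i,e_j,c\> = h_i(e_j,xc) .
\end{equation}
Taking $c=s_j$ shows that $h_i(x,s_j)=0$. If $s_i\in S$, then also
$2h_i(x,s_i)=\nabla_x\eta(s_i,s_i)=0$.

(4) We may assume that $a\in e_jV$ for some $j$. If $j\ne i$, the result
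follows from \eqref{other} and (1). If $a\in S$, it follows from (3) and
(1). In the remaining case, $ax$ lies in $e_iV\cap\m^\perp=Ks_i$ for every
$x\in\m$, so that $ax=\eta(a,x)s_i$. Since $a\notin\m^\perp$, we may choose
an even $x\in\m$ with $ax=s_i$.

Both $\<a,a,b\>$ and $\<a,a,x\>$ vanish, because $a\m^2=0$. Differentiate
the first along $x$ and the second along $b$. Using $ab=0$, $ax=s_i$ and
$a^2=\eta(a,a)s_i$, we obtain
\begin{align*}
0 &= \<x,a,a,b\> - \eta(a,a)h_i(x,b) , \\
0 &= \<b,a,a,x\> - 2h_i(b,a) - \eta(a,a)h_i(b,x) .
\end{align*}
Subtracting and using (1), we see that $h_i(a,b)=0$.
\end{proof}

\begin{proposition} \label{socle}
Let $z_1,\dots,z_j\in S$, where $j\ge0$. For $t\in\m^\perp$,
$a\in V^{1,1}$, $x,x'\in\m$ and $v\in V$, we have
\begin{align}
\<z_1,\dots,z_j,t,x,v\> &= 0 , \label{S1} \\
\<z_1,\dots,z_j,t,a,x,x'\> &= 0 . \label{S2}
\end{align}
\end{proposition}
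\begin{proof}
Suppose first that $j=0$. Then \eqref{S1} says that $tx=0$. In \eqref{S2},
take $t=s_i$ and the other vectors homogeneous. If $x$ is even, the
correlator equals $-h_i(x,ax')$. This vanishes by Lemma \ref{hessian}(3),
since $ax'\in S$. The same argument applies if $x'$ is even. If $x$ and
$x'$ are both odd, we may assume that $a$ is even, since the correlators
are even. The correlator then equals $-h_i(a,xx')$, which vanishes by Lemma
\ref{hessian}(4).

Let $s\in S$. By Lemma \ref{hessian}(1) and (3), each $\nabla_ss_i$ is
orthogonal to $\m$. Hence $\nabla_s$ preserves $\m^\perp$, and therefore
also $\m$ and $S$. Now differentiate $\<a,x,x'\>=0$ along $s$. By the case
$j=0$ of \eqref{S2}, we obtain $\<\nabla_sa,x,x'\>=0$. Thus $\nabla_s$
preserves $V^{1,1}=\m\cap(\m^2)^\perp$ as well. The proposition follows by
induction on $j$, using \eqref{derivative}.
\end{proof}

\subsection*{Relationship to prior results}
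The intersections \eqref{Vpq} are those used by Iarrobino \cite{Iar} in
his symmetric decomposition of Gorenstein algebras. Lemma~\ref{hessian}(1)
says that the characters are closed one-forms, which is familiar from the
theory of $F$-manifolds \cite{Her}. The quantum Euler class was related to
semisimplicity by Abrams \cite{Abr}.

\section{Weights of correlators in genus zero}

In this section, we prove the following inequality.

\begin{theorem} \label{zero}
If $\<v_1,\dots,v_n\>\ne0$, then $\sum_iw(v_i)\le n-2$. If in addition one
of the $v_i$ lies in $\Sigma$, then $\sum_iw(v_i)\le n-3$.
\end{theorem}

The proof consists in factoring one of the insertions, and moving its
factors onto the other insertions by the WDVV equation, until
Proposition~\ref{socle} applies. The weights of the factors may add up to
less than the weight of their product. We therefore prove a stronger
statement, in which some of the insertions may be counted with more than
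their weight.

\subsection{Labelled vectors}
Fix an integer $N\ge1$. A \textbf{labelled vector} is a homogeneous vector,
presented in one of the following three ways, each of which assigns it a
\textbf{mass}:
\begin{enumerate}
\item a \textbf{free vector} of order $p\ge0$ is an element of $\m^p$, and
has mass $p/N$;
\item an \textbf{ordinary anchor} of type $(p,q)$, where $p\ge1$, $q\ge0$
and $p+q\le N$, is an element of $V^{p,q}$, and has mass $p/(p+q)$; we call
$p+q$ its length;
\item a \textbf{special anchor} is an element of $\Sigma$, and has mass
$1$.
\end{enumerate}
A vector may admit many labels. We only consider lists $\vv$ of labelled
vectors which contain at most one special anchor. Let $\alpha(\vv)$ be the
total mass of the anchors, and $\beta(\vv)$ the total mass of all the
entries. The list is \textbf{$d$-heavy} if
$$
\alpha(\vv)>d \quad\text{and}\quad \beta(\vv)>d+1 .
$$

\begin{proposition} \label{heavy}
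For every $N$, the correlator of a $d$-heavy list with $d+3$ entries
vanishes.
\end{proposition}

This implies Theorem \ref{zero}. Indeed, by multilinearity we may assume
that the $v_i$ are homogeneous, and that those of positive weight lie in
spaces $V^{p,q}$ with $p/(p+q)\ge w(v_i)$. For large $N$, these are
ordinary anchors. Label the others as free vectors of order $0$; for the
second assertion, label one of them as a special anchor instead. Then
$\alpha=\beta$, and the list is $(n-3)$-heavy if the asserted inequality
fails.

\begin{lemma} \label{product}
If two entries of a list are replaced by their product, then either this
product vanishes, or it may be labelled so that neither $\alpha$ nor
$\beta$ decreases. The new label is free if and only if both factors are
free.
\end{lemma}
\begin{proof}
For two free vectors, add the orders. Next, let $a$ be an ordinary anchor
of type $(p,q)$, and let $v$ be either free of order $p'$, or an ordinary
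anchor of type $(p',q')$ and length at least $p+q$. The mass of $v$ is at
most $p'/(p+q)$. The product $av$ vanishes if $p'>q$, and otherwise is an
anchor of type $(p+p',q-p')$. Finally, a special anchor annihilates $\m$,
and its product with a free vector of order $0$ is again a special anchor.
\end{proof}

This proves Proposition \ref{heavy} for $d=0$. If $(a,b,c)$ is $0$-heavy,
then $abc$ either vanishes or is an anchor of mass greater than $1$. The
latter is impossible, so $\<a,b,c\>=\eta(abc,e)=0$.

\subsection{The quadratic terms of the WDVV equation}

\begin{lemma} \label{glue}
Assume Proposition \ref{heavy} for $d_1$ and $d_2$. Let $\vv_1$ and $\vv_2$
be lists with $d_1+2$ and $d_2+2$ entries, whose union is
$(d_1+d_2)$-heavy. Then for each $\mu$,
$$
\<\vv_1,\phi_\mu\> \, \<\phi^\mu,\vv_2\> = 0 .
$$
\end{lemma}
\begin{proof}
Suppose that both factors are nonzero. Put $\alpha_j=\alpha(\vv_j)-d_j$ and
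$\beta_j=\beta(\vv_j)-d_j$, so that
$$
\alpha_j\le\beta_j , \qquad \alpha_1+\alpha_2>0 , \qquad
\beta_1+\beta_2>1 .
$$
By Lemma \ref{basis}, either $\phi_\mu$ and $\phi^\mu$ both lie in
$\Sigma$, or there are $p,q\ge0$, not both zero, such that
$$
\phi_\mu\in\m^p , \quad \phi_\mu\m^{q+1}=0 , \qquad \phi^\mu\in\m^q , \quad
\phi^\mu\m^{p+1}=0 .
$$
We use only these properties. They are symmetric in the two vectors, so we
may assume that $\alpha_1>0$. Since the first factor is nonzero, any
labelling of $\phi_\mu$ as a free vector or ordinary anchor, of mass
$\lambda$, must satisfy
\begin{equation} \label{lambda}
0 < \alpha_1 \le \beta_1 \le 1-\lambda .
\end{equation}

Suppose that the two vectors lie in $\Sigma$. If $\vv_1$ had no special
anchor, labelling $\phi_\mu$ as one would make $(\vv_1,\phi_\mu)$ a
$d_1$-heavy list. Hence $\vv_1$ has a special anchor, and $\vv_2$ has none.
We label $\phi_\mu$ as free of order $0$, so that $\lambda=0$, and
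$\phi^\mu$ as a special anchor.

Otherwise, there are three possibilities.
\begin{enumerate}
\item If $p=0$, label $\phi_\mu$ as free of order $0$, and $\phi^\mu$ as an
anchor of type $(1,0)$.
\item If $p\ge1$ and $p+q\le N$, label $\phi_\mu$ as an anchor of type
$(p,q)$. By \eqref{lambda}, $q\ge1$, so $\phi^\mu$ is an anchor of type
$(q,p)$.
\item If $p\ge1$ and $p+q>N$, label $\phi_\mu$ as free of order $p$. By
\eqref{lambda}, $p<N$. Since $q>N-p$, the vector $\phi^\mu$ is an anchor of
type $(N-p,p)$.
\end{enumerate}

In every case, $\phi^\mu$ is an anchor of mass $1-\lambda\ge\beta_1$. Since
$\alpha_2+\beta_1>0$ and $\beta_2+\beta_1>1$, the list $(\phi^\mu,\vv_2)$
is $d_2$-heavy. Its correlator vanishes, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{heavy}}
Let $d\ge1$, and assume the proposition for smaller values of $d$. Let
$(x,y,a,b,\zz)$ be a $d$-heavy list, where $\zz=(z_1,\dots,z_d)$. The WDVV
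equation states that
$$
\sum_{I\sqcup J,\,\mu} \pm\<x,y,\zz_I,\phi_\mu\>\<\phi^\mu,a,b,\zz_J\>
= \sum_{I\sqcup J,\,\mu} \pm\<x,a,\zz_I,\phi_\mu\>\<\phi^\mu,y,b,\zz_J\> ,
$$
where $I\sqcup J=\{1,\dots,d\}$. By Lemma \ref{glue}, the terms in which
$I$ and $J$ are both nonempty vanish. There remains
\begin{equation} \label{wdvv}
\<xy,a,b,\zz\> = \pm\<xa,y,b,\zz\> \pm \<x,a,yb,\zz\> \pm \<x,y,ab,\zz\> .
\end{equation}

Let $\vv$ be a $d$-heavy list with $d+3$ entries. Let $f$ be the number of
its free entries, and $P$ the sum of their orders. An anchor has mass at
most $1$, so there are at least $d+1\ge2$ anchors, and $f\le2$. We argue by
descending induction on $f$ and, for fixed $f$, by ascending induction on
$P$, treating all values of $N$ at once.

\emph{Case 1: some free entry has order $p\ge2$.} By linearity, we may
assume that it is a product $xy$ of free vectors of orders $1$ and $p-1$.
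Choose two anchors $a$ and $b$, and apply \eqref{wdvv}. By Lemma
\ref{product}, each list on the right either contains the zero vector or is
$d$-heavy. The first two have the same $f$ and smaller $P$, and the third
has larger $f$. Hence all three correlators vanish.

\emph{Case 2: $f=2$, and both free entries have order at most $1$.} There
are $d+1$ anchors. Let $Q$ be the sum of the numbers $q$ over the ordinary
ones. An anchor of type $(p,q)$ has mass at most $1-q/N$, so
$$
d+1 < \beta(\vv) \le d+1 + (P-Q)/N .
$$
Thus $Q<P\le2$. If $Q=0$, all of the ordinary anchors lie in $S$, and at
least one free entry lies in $\m$. The correlator vanishes by \eqref{S1}.
If $Q=1$, one anchor lies in $V^{1,1}$, the other ordinary anchors lie in
$S$, and both free entries lie in $\m$. The correlator vanishes by
\eqref{S2}. In both cases the special anchor, if there is one, plays the
role of $t$.

\emph{Case 3: $f\le1$ and $P\le1$.} There are at least $d+2$ anchors. If
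they all have mass $1$, they lie in $\m^\perp$, and at least $d+1$ of them
lie in $S\subset\m$. The correlator then vanishes by \eqref{S1}.

Otherwise, among the ordinary anchors with $q\ge1$, choose one, $a$, of
maximal length $N'\le N$, and let $(p,q)$ be its type. Replace $N$ by $N'$,
relabel $a$ as free of order $p$, and relabel all ordinary anchors of mass
$1$ as having type $(1,0)$. All labels are admissible for $N'$, and no mass
decreases, so we still have $\beta>d+1$. The free entries now have total
mass at most $(p+1)/N'\le1$, so $\alpha>d$. The new list is $d$-heavy and
has larger $f$, hence its correlator vanishes. \qed

\subsection*{Relationship to prior results}
The use of WDVV to move factors between insertions comes from the first
reconstruction theorem of Kontsevich and Manin \cite{KM1}. It is essential
in Theorem \ref{zero} that $V$ is the algebra at the generic point. At the
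origin of the $A_2$ Frobenius manifold, the tangent algebra is
$\C[x]/(x^2)$, so that $x$ would have weight $1$, and yet
$\<x,x,x,x\>\ne0$.

\section{Tautological classes and the jet-space}

\subsection{Weights of correlators in higher genus}
A \textbf{decorated graph class} on $\Mbar_{g,n}$ is the push-forward, by
the gluing map of a stable graph, of a product of monomials $\theta_\nu$ in
the $\psi$ and $\kappa$ classes, one for each vertex $\nu$. These classes
span the tautological ring, which is preserved by the pull-backs $\pi^*$.

We use the following theorem of Faber and Pandharipande
\cite[Proposition~2]{FP2}, which refines the vanishing theorem of Ionel
\cite{Ion}: \emph{a monomial in the $\psi$ and $\kappa$ classes on
$\Mbar_{g,n}$, of degree at least $\max(g,1)$, is a linear combination of
decorated graph classes with at least one edge.} Applying it repeatedly, we
see that the tautological ring is spanned by the decorated graph classes
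for which
\begin{equation} \label{reduced}
\deg\theta_\nu \le \max(g_\nu-1,0)
\end{equation}
at each vertex, where $g_\nu$ is the genus of $\nu$.

\begin{theorem} \label{higher}
Let $g\ge1$, and let $\theta$ be a tautological class on $\Mbar_{g,n}$ of
complex codimension $3g-3+n-d$. If
$\int\theta\,\Om^u_{g,n}(v_1,\dots,v_n)\ne0$, then
$$
\sum_{i=1}^n w(v_i) \le d-c , \quad\text{where}\quad
c = \begin{cases} 0 , & \Sigma\ne0 , \\ g-1 , & \Sigma=0 . \end{cases}
$$
\end{theorem}
\begin{proof}
We may assume that $\theta$ is a decorated graph class satisfying
\eqref{reduced}. Let $n_\nu$ be the valence of $\nu$, and let
$d_\nu=3g_\nu-3+n_\nu-\deg\theta_\nu$, so that $d=\sum_\nu d_\nu$. By the
splitting axioms, there is a way of placing a pair $(\phi_\mu,\phi^\mu)$ on
each edge such that the integral at every vertex is nonzero.

Let $w_\nu$ be the sum of the weights of the vectors at $\nu$. Let
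$\eps_\nu=1$ if one of these vectors lies in $\Sigma$, and $\eps_\nu=0$
otherwise. We claim that
$$
w_\nu + \eps_\nu \le d_\nu + 1 - g_\nu .
$$
If $g_\nu=0$, then $\theta_\nu$ has degree $0$, and this is Theorem
\ref{zero}. If $g_\nu\ge1$, the left-hand side is at most $n_\nu$, because
vectors in $\Sigma$ have weight $0$. The right-hand side is at least
$g_\nu-1+n_\nu$, by \eqref{reduced}.

Let $M$ be the number of vertices, and $E'$ the number of edges whose
vectors lie in $V'$. Each of these edges contributes at least $1$ to
$\sum w_\nu$, by Lemma \ref{basis}. Summing over the vertices, we obtain
$$
\sum_i w(v_i) \le d - \Bigl( E' - M + \sum_\nu g_\nu + \sum_\nu\eps_\nu
\Bigr) .
$$
If no edge carries vectors in $\Sigma$, then $E'-M+\sum g_\nu=g-1$, and we
are done. Otherwise $c=0$. Delete the edges carrying vectors in $\Sigma$.
The remaining graph has at least $M-E'$ components, and each contains an
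endpoint of a deleted edge. Hence $\sum\eps_\nu\ge M-E'$, as required.
\end{proof}

\subsection{The potential in jet coordinates}
Let $\X$ be the operator of quantum multiplication by $\p u$ at the point
$u$, and define vector-valued functions on the jet-space by
\begin{equation} \label{tbar}
\bar t_k = \delta_{k,1}\,e - (\X^{-1}\p)^{k-1}\X^{-1}e , \qquad k\ge1 .
\end{equation}
For $g\ge2$, we have
\begin{equation} \label{ancestor}
\F_g = \sum_{n=0}^\infty \frac{1}{n!} \sum_{k_1,\dots,k_n\ge1}
\int_{\Mbar_{g,n}} \psi_1^{k_1}\dots\psi_n^{k_n} \, \Om^u_{g,n}(\bar
t_{k_1},\dots,\bar t_{k_n}) .
\end{equation}
Here $u$ is not restricted to be even. This is the relation between
descendants and ancestors of Kontsevich and Manin \cite{KM2} and Givental
\cite{Giv}, written in jet coordinates. For an abstract theory, it may be
taken as the definition of $\F_g$.

Let us indicate how \eqref{ancestor} is read off from \cite{G}. By
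Proposition 2.8 and Theorem~2.11 of that paper, the functions $u$ and $\bar
t_k$ are coordinates in which the vector fields $\sigma_{k,a}$, $k\ge1$,
equal $\p/\p\bar t_k^a$. The small phase space is the locus $\bar t=0$.
Theorem 4.9 of \cite{G} identifies
$\sigma_{k_1,a_1}\dots\sigma_{k_n,a_n}\F_g$ on this locus with the integral
of $\psi_1^{k_1}\dots\psi_n^{k_n}$ against $\Om^u_{g,n}$. Thus
\eqref{ancestor} is Taylor's formula.

\subsection{Proof of Theorem \ref{main}}
Introduce variables $\xi_\ell^\mu$, $\ell\ge0$, with the parity of
$\phi_\mu$, and let $\xi_\ell=\sum_\mu\xi_\ell^\mu\phi_\mu$. We expand
functions on the jet-space along $\Hev$, as power series in these variables
over $K$, by the substitution
$$
u \mapsto u+\xi_0 , \qquad \p u \mapsto e+\xi_1 , \qquad \p^\ell u \mapsto
\xi_\ell \quad (\ell>1) .
$$
Give $\xi_\ell^\mu$ the degree $\ell-1+w_\mu$. We say that a series has
degree at most $D$ if each of its monomials does. By the first assertion of
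Lemma \ref{basis}, it suffices to show that $\F_g$ has degree at most
$3g-3-c$.

We say that a vector-valued series $\sum_\mu f^\mu\phi_\mu$ has degree at
most $D$ if each $f^\mu$ has degree at most $D+w_\mu$. Thus $\xi_0$ has
degree at most $-1$, constant vectors have degree at most $0$, and
$\p^\ell u$ has degree at most $\ell-1$ for $\ell\ge1$.

For $m\ge2$, define an operation $(v_1,\dots,v_m)$ on $V$ by
$$
\eta\bigl((v_1,\dots,v_m),v\bigr) = \<v_1,\dots,v_m,v\> .
$$
Its component along $\phi_\mu$ is $\pm\<v_1,\dots,v_m,\phi^\mu\>$, which
vanishes unless
$$
w(v_1)+\dots+w(v_m) \le w_\mu+m-2 .
$$
For $\phi_\mu\in V'$, this follows from Lemma \ref{basis} and the first
part of Theorem \ref{zero}, and for $\phi_\mu\in\Sigma$, from the second
part. Consequently, the operation takes series of degrees at most
$D_1,\dots,D_m$ to a series of degree at most $\sum D_i+m-2$.

By the chain rule and Taylor's formula, $\p^j\X$ is a sum of rational
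multiples of operators
\begin{equation} \label{dX}
v \mapsto
(\p^{\ell_1}u,\dots,\p^{\ell_m}u,\underbrace{\xi_0,\dots,\xi_0}_r,v) ,
\qquad \ell_i\ge1 , \quad \sum_i\ell_i=j+1 .
\end{equation}
Each of them raises degrees by at most $(j+1-m)-r+(m+r-1)=j$. In
particular, $\X$ does not raise degrees, and neither does
$\X^{-1}=\sum_i(1-\X)^i$. The vector $(\X^{-1}\p)^{k-1}\X^{-1}e$ is a
linear combination of words in $\X^{-1}$ and the $\p^j\X$, containing $k-1$
derivatives in all, applied to $e$. Hence $\bar t_k$ has degree at most
$k-1$.

An operation with three or more arguments vanishes if one of them is $e$.
Therefore \eqref{tbar} and \eqref{dX} also show that
\begin{equation} \label{linear}
\bar t_k = \xi_k + O(\xi^2) .
\end{equation}

By \eqref{shift} and \eqref{ancestor}, $\F_g$ is a formally convergent sum
of rational multiples of the series
$$
\int_{\Mbar_{g,n+r}} \pi^*\bigl(\psi_1^{k_1}\dots\psi_n^{k_n}\bigr) \,
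\Om^u_{g,n+r}(\bar t_{k_1},\dots,\bar t_{k_n},\xi_0,\dots,\xi_0) .
$$
Expand the arguments in the basis $\phi_\mu$. By Theorem \ref{higher}, in a
nonzero term the weights of the $n+r$ basis vectors add up to at most
$3g-3+n+r-\sum k_i-c$. The degree of the term is thus at most
$$
\sum_{i=1}^n(k_i-1) - r + \Bigl( 3g-3+n+r-\sum_{i=1}^n k_i-c \Bigr) =
3g-3-c .
$$
This proves Theorem \ref{main}. \qed

\subsection*{Relationship to prior results}
The reduction \eqref{reduced} was combined with a dimension constraint by
Faber, Shadrin and Zvonkine \cite{FSZ}, in their work on Witten's $r$-spin
class. Theorem \ref{higher} follows the same plan, with Theorem \ref{zero}
in place of homogeneity. Another proof of the reduction is given in
\cite{CGJZ}. Theorem \ref{higher} concerns only integrals against
tautological classes, and we make no claim about the vanishing of the
classes $\Om^u_{g,n}$ themselves.

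\section{Sharpness of the bounds}

Part (2) of Theorem \ref{gap} is the case $\ell_i\ge1$ of Theorem
\ref{main}, since weights are nonnegative. We now prove the other parts. By
\eqref{ancestor} and \eqref{linear},
\begin{equation} \label{one}
\F_g^\ell(v) = \int_{\Mbar_{g,1}} \psi_1^\ell \, \Om^u_{g,1}(v) , \qquad
\ell\ge1 .
\end{equation}
Note also that by \eqref{dX}, $\bar t_k$ has jet degree at most $k-1$.

\subsection{Simple factors}
Let $e_i\in\Sigma$. By the splitting axioms, the component of degree $0$ of
$\Om^u_{g,1}(e_i)$ is $\eta(e_i,e_i)^{1-g}$. Since
$\int_{\Mbar_{g,1}}\psi_1^{3g-2}=1/(24^gg!)$, we have
$$
\F_g^{3g-2}(e_i) = \frac{\eta(e_i,e_i)^{1-g}}{24^g\,g!} \ne 0 .
$$
This proves Theorem \ref{gap}(1).

\subsection{Curves and fibrations}
The following criterion gives many manifolds to which Theorem \ref{gap}(2)
applies. It covers all projective and flag bundles over $B$, and all
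products $B\times Y$.

\begin{proposition} \label{fibration}
Let $f:X\to B$ be a morphism to a connected projective manifold of positive
dimension which contains no rational curve. If $H^*(X,\C)$ is a free module
over $H^*(B,\C)$, then $V$ has no simple factor.
\end{proposition}
\begin{proof}
Every stable map of genus $0$ is contracted by $f$, so
$f\circ\ev_1=f\circ\ev_2$. Hence
$\<f^*\gamma,a,b\>=\<e,f^*\gamma\cup a,b\>$; that is, quantum
multiplication by $f^*\gamma$ is the cup product. An idempotent in $\Sigma$
is therefore annihilated by $f^*H^{>0}(B)$. By freeness and Poincar\'e
duality on $B$, it is a multiple of the pull-back of the class of a point.
It is then nilpotent, and so vanishes.
\end{proof}

In particular, let $X$ be a curve of genus $h\ge2$. In degree $0$, the
virtual class on $\Mbar_{g,1}\times X$ is
$(-1)^g(\lambda_g-\lambda_{g-1}c_1(X))$. By \eqref{one}, the constant term
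of $\F_g^{2g-1}(e)$, with respect to $u$ and the Novikov variable, is
$$
(-1)^g(2h-2) \int_{\Mbar_{g,1}} \psi_1^{2g-1}\lambda_{g-1} .
$$
Faber and Pandharipande \cite[Theorem 2]{FP1} proved that
$$
1 + \sum_{g\ge1} \sum_{i=0}^g t^{2g} k^i \int_{\Mbar_{g,1}}
\psi_1^{2g-2+i}\lambda_{g-i} = \Bigl( \frac{t/2}{\sin(t/2)} \Bigr)^{k+1} .
$$
The coefficient of $k$ on the right is $Le^L$, where
$$
L = \log\frac{t/2}{\sin(t/2)} = \sum_{j\ge1} \frac{\zeta(2j)}{j}
\Bigl(\frac{t}{2\pi}\Bigr)^{2j} .
$$
The integral is therefore positive, and $\F_g$ depends on $\p^{2g-1}u$.
This proves Theorem \ref{gap}(3).

\subsection{Jet degrees just below $2g-2$}
Let $m\ge4$, let $H=\C[x]/(x^{m+1})$, and let $\eta(a,b)$ be the
coefficient of $x^m$ in $ab$. The associated topological field theory is
$$
\omega_{g,n}(v_1,\dots,v_n) =
\eta\bigl(v_1\cdots v_n,((m+1)x^m)^g\bigr) .
$$
The operator $\rho(v)=\eta(x,v)x$ is self-adjoint, and satisfies $\rho^2=0$
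and $\rho(1)=0$. Thus $R(z)=1+z\rho$ satisfies $R^*(-z)R(z)=1$ and fixes
the unit. Givental's action of $R$ on $\omega$ yields a cohomological field
theory with unit $\Om$ \cite[Section~2]{PPZ}. Explicitly, $\Om_{g,n}$ is
the sum over stable graphs $\Gamma$, with coefficients $1/|\Aut\Gamma|$, of
the classes obtained by placing $\omega$ at each vertex, $x\otimes x$ on
each edge, and $v_i-\psi_i\rho(v_i)$ on the $i$th leg.

Let $g\ge2$. Since $x^{m+1}=0$, in a contributing graph every vertex has
genus $0$, and at most $m$ half-edges other than legs. This property is
preserved when legs are forgotten and the graph is stabilized. A graph of
genus $g$ with this property, with $M$ vertices and $E$ edges, satisfies
$E-M=g-1$ and $2E\le mM$. Hence $\Om^u_{g,n}$ is supported in complex
codimension at least $m(g-1)/(m-2)$, and vanishes in lower degrees. By
\eqref{ancestor},
$$
\delta_g \le D = 3g-3-\frac{m(g-1)}{m-2} = \frac{m-3}{m-2}\,(2g-2) .
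$$

Suppose that $M=(2g-2)/(m-2)$ is an integer. Then $mM$ is even, so there
are connected $m$-valent graphs with $M$ vertices, loops and multiple edges
being allowed. The class $\Om_{g,0}$ is a positive combination of the
corresponding strata, which have dimension $D$. Since $\kappa_1$ is ample
\cite{Cor}, we have $\int\kappa_1^D\,\Om_{g,0}>0$.

Restrict $\F_g$ to the jets with $u=0$ and $\p^\ell u=c_\ell e$. There
$\p^j\X$ is the scalar $c_{j+1}$, so $\bar t_k=\tau_ke$, where $\tau_k$ is
homogeneous of jet degree $k-1$ in the $c_\ell$. By \eqref{linear}, the
$\tau_k$ are formal coordinates. By \eqref{ancestor} and the unit axiom,
the restriction is homogeneous of jet degree $D$, and its Taylor
coefficients in the $\tau_k$ are the numbers
$$
\int_{\Mbar_g} \Om_{g,0} \, \pi_*\bigl(\psi_1^{k_1}\dots\psi_n^{k_n}\bigr)
, \qquad k_i\ge1 .
$$
These push-forwards span the polynomials in the $\kappa$ classes \cite{AC},
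so the restriction is nonzero. Thus $\delta_g=D$, which completes the proof
of Theorem~\ref{gap}.

\subsection*{Relationship to prior results}
The calculation in Section 5.1 is standard in the semisimple case; compare
\cite{DZ}. The jet degrees of Hodge potentials, which govern the degree $0$
theory of a curve, were studied by Dubrovin, Liu, Yang and Zhang
\cite{DLYZ}. Explicit formulas for $\F_2$ in jet coordinates, for theories
with two primary fields, were found by Eguchi, Getzler and Xiong
\cite{EGX}.

\begin{thebibliography}{99}

\bibitem{Abr} L. Abrams, \emph{The quantum Euler class and the quantum
cohomology of the Grassmannians}, Israel J. Math. \textbf{117} (2000),
335--352.

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. \textbf{5} (1996), 705--749.

\bibitem{BPS} A. Buryak, H. Posthuma and S. Shadrin, \emph{A polynomial
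bracket for the Dubrovin-Zhang hierarchies}, J. Differential Geom.
\textbf{92} (2012), 153--185.

\bibitem{CGJZ} E. Clader, S. Grushevsky, F. Janda and D. Zakharov,
\emph{Powers of the theta divisor and relations in the tautological ring},
\texttt{arXiv:1605.05425}.

\bibitem{Cor} M. Cornalba, \emph{On the projectivity of the moduli spaces
of curves}, J. Reine Angew. Math. \textbf{443} (1993), 11--20.

\bibitem{DLYZ} B. Dubrovin, S.-Q. Liu, D. Yang and Y. Zhang, \emph{Hodge
integrals and tau-symmetric integrable hierarchies of Hamiltonian
evolutionary PDEs}, Adv. Math. \textbf{293} (2016), 382--435.

\bibitem{DZ} B. Dubrovin and Y. Zhang, \emph{Normal forms of hierarchies of
integrable PDEs, Frobenius manifolds and Gromov-Witten invariants},
\texttt{arXiv:math/0108160}.

\bibitem{EGX} T. Eguchi, E. Getzler and C.-S. Xiong, \emph{Topological
gravity in genus $2$ with two primary fields},
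\texttt{arXiv:hep-th/0007194}.

\bibitem{EX} T. Eguchi and C.-S. Xiong, \emph{Quantum cohomology at higher
genus: topological recursion relations and Virasoro conditions}, Adv.
Theor. Math. Phys. \textbf{2} (1998), 219--228.

\bibitem{FP1} C. Faber and R. Pandharipande, \emph{Hodge integrals and
Gromov-Witten theory}, Invent. Math. \textbf{139} (2000), 173--199.

\bibitem{FP2} C. Faber and R. Pandharipande, \emph{Relative maps and
tautological classes}, J. Eur. Math. Soc. \textbf{7} (2005), 13--49.

\bibitem{FSZ} C. Faber, S. Shadrin and D. Zvonkine, \emph{Tautological
relations and the $r$-spin Witten conjecture}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{43} (2010), 621--658.

\bibitem{G} E. Getzler, \emph{The jet-space of a Frobenius manifold and
higher-genus Gromov-Witten invariants}, \texttt{arXiv:math/0211338}.

\bibitem{Giv} A. Givental, \emph{Gromov-Witten invariants and quantization
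of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{Her} C. Hertling, \emph{Frobenius manifolds and moduli spaces for
singularities}, Cambridge Tracts in Math. \textbf{151}, Cambridge Univ.
Press, 2002.

\bibitem{Iar} A. Iarrobino, \emph{Associated graded algebra of a Gorenstein
Artin algebra}, Mem. Amer. Math. Soc. \textbf{107} (1994), no.~514.

\bibitem{Ion} E.-N. Ionel, \emph{Topological recursive relations in
$H^{2g}(\mathcal{M}_{g,n})$}, Invent. Math. \textbf{148} (2002), 627--658.

\bibitem{KM1} M. Kontsevich and Yu. Manin, \emph{Gromov-Witten classes,
quantum cohomology, and enumerative geometry}, Comm. Math. Phys.
\textbf{164} (1994), 525--562.

\bibitem{KM2} M. Kontsevich and Yu. Manin, \emph{Relations between the
correlators of the topological sigma-model coupled to gravity}, Comm. Math.
Phys. \textbf{196} (1998), 385--398.

\bibitem{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Relations
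on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28}
(2015), 279--309.

\end{thebibliography}

\end{document}
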